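# Fourier's law for interacting lattice fermions with self-consistent reservoirs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider fermions on a slab of a $d$-dimensional lattice, with a finite range interaction of arbitrary strength, for example the Hubbard model. Every site is coupled to its own free Fermi reservoir, and the total dynamics is Hamiltonian. The temperatures at the two ends are prescribed. The others are fixed by requiring that those reservoirs exchange no net energy with the lattice in the steady state. For any positive tunnelling rate, and for sufficiently large bandwidth and temperatures, we prove that this requirement has a unique solution in long slabs, that the steady state is in local thermal equilibrium, and that Fourier's law holds. The conductivity is finite, positive and given by the Green–Kubo formula. The temperature difference need not be small, and no Markovian limit is taken.

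## 1 Model and result

According to Fourier's law, the stationary heat current in a conductor is $-\kappa(T)\nabla T$. Deriving this from microscopic dynamics is a long-standing problem [4]. Here we derive it for an interacting quantum system with the self-consistent reservoirs of Bolsterli, Rich and Visscher [1]. The model and the theorems come first. Earlier work is reviewed in Section 1.4.

### 1.1 The model

Let $d\ge1$ and $\mathbb L=\mathbb Z\times(\mathbb Z/M\mathbb Z)^{d-1}$, with sup-distance $|x-y|$ and unit vectors $\mathbf e_1,\dots,\mathbf e_d$. The sample is the slab $\Lambda=\{x\in\mathbb L: 0\le x_1\le N\}$. The sites with $x_1=n$ form *layer $n$*.

Each site carries an even number $\nu$ of Majorana modes. We label the modes by $\mu$ and write $x(\mu)$ for the site of $\mu$. A mode together with its reservoir has the real one-particle space $\mathfrak h=\mathbb R\oplus L^2(\mathbb R;\mathbb R)$. The $C^*$-algebra $\mathfrak A$ is generated by self-adjoint fields $\Psi_\mu(\xi)$, linear in $\xi\in\mathfrak h$, with
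$$\Psi_\mu(\xi)\Psi_{\mu'}(\xi')+\Psi_{\mu'}(\xi')\Psi_\mu(\xi)=2\delta_{\mu\mu'}\langle\xi,\xi'\rangle .$$
Put $\mathsf e=(1,0)$, $c_\mu=\Psi_\mu(\mathsf e)$ and $\psi_\mu(g)=\Psi_\mu(0,g)$. Polynomials in the $c_\mu$ are called *lattice observables*. The formal Hamiltonian is $H+\sum_xE_x$, with the following ingredients.

1. $H=\sum_{\emptyset\ne X\subset\Lambda}h_X$. Here $h_X$ is a self-adjoint linear combination of products of an even number of distinct $c_\mu$, and the set of sites of each product is exactly $X$.

2. $E_x$ is the energy of the reservoirs at $x$ plus the tunnelling terms $\frac{\mathrm i}{2\varepsilon}c_\mu\psi_\mu(f)$, $x(\mu)=x$. Precisely, let $k$ be the skew-adjoint operator
$$k(z,g)=\big(-\varepsilon^{-1}\langle f,g\rangle,\ \varepsilon^{-1}zf-\varepsilon^{-2}g'\big).\tag{1.1}$$
The automorphism $\alpha^x_t$ sends $\Psi_\mu(\xi)$ to $\Psi_\mu(e^{tk}\xi)$ if $x(\mu)=x$, and fixes the other fields. Its generator $\delta_x$ is the meaning of $\mathrm i[E_x,\cdot]$.

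Thus each reservoir is a free Fermi gas with linear dispersion, and $\varepsilon^{-2}$ is the bandwidth of the contact. The full dynamics $\alpha_t$ is generated by $\sum_x\delta_x+\mathrm i[H,\cdot]$.

For a profile $\boldsymbol\beta=(\beta_x)$ of inverse temperatures $\beta_x=1/T_x$, let $\Omega^0_{\boldsymbol\beta}$ be the state in which each site, with its reservoirs, is in equilibrium for $\alpha^x$ at $\beta_x$. It is quasi-free, with
$$\Omega^0_{\boldsymbol\beta}(\Psi_\mu(\xi)\Psi_{\mu'}(\xi'))=\delta_{\mu\mu'}\Gamma_{\beta_{x(\mu)}}(\xi,\xi'),\qquad \Gamma_\beta(\xi,\xi')=\langle\xi,(1-\mathrm i\tan(\beta k/2))\xi'\rangle .\tag{1.2}$$
Since $dE_x/dt=\mathrm i[H,E_x]$, the power delivered to the lattice at $x$ is the bounded observable $\delta_xH$.

### 1.2 Assumptions

The following assumptions are in force throughout.

**Assumption 1 (Interaction).** The $h_X$ come from a translation invariant family on $\mathbb Z^d$ with $h_X=0$ for $\operatorname{diam}X>R$, and $M>2R$. Moreover $h_{\{0,\mathbf e_j\}}\neq0$ for $j=1,\dots,d$.

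The last condition ensures that the lattice is connected. No term of $H$ has to be small. Examples are the Hubbard model with any $U$ and, through the Jordan–Wigner transformation, the XXZ chain with next-nearest neighbour terms.

**Assumption 2 (Form factor).** $f\in C_c^\infty(\mathbb R;\mathbb R)$ and $\gamma:=\frac12(\int f)^2>0$.

The number $\gamma$ is the golden rule decay rate of $c_\mu$. It may be arbitrarily small compared with the $h_X$.

### 1.3 Results

The constants $c,C,\varepsilon_0>0$ depend only on $d$, $\nu$, $f$ and the interaction. Constants $\tilde C$ may also depend on $\varepsilon$ and on the boundary temperatures. None of them depends on $N$ or $M$.

**Theorem 1.1 (Steady state).** *There is $\varepsilon_0>0$ such that, for $\varepsilon\le\varepsilon_0$ and every profile with $|\beta_x|\le3\varepsilon^2$, the limit*
$$\Omega_{\boldsymbol\beta}(O)=\lim_{t\to\infty}\eta(\alpha_t(O)),\qquad O\in\mathfrak A,$$
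*exists for every $\Omega^0_{\boldsymbol\beta}$-normal state $\eta$ and does not depend on $\eta$. If $\beta_x=1/T$ for all $x$, it is a KMS state $\Omega^{\rm eq}_T$ for $\alpha_t$. If $O$ is a lattice observable supported within distance $r$ of $x$, then*
$$|\partial\Omega_{\boldsymbol\beta}(O)/\partial\beta_y|\le\tilde C(r)\|O\|e^{-c|x-y|}.\tag{1.3}$$

Set $\Phi_x(\boldsymbol\beta)=\Omega_{\boldsymbol\beta}(\delta_xH)$. A profile is *self-consistent* if $T_x=T_{\rm L}$ on layer $0$, $T_x=T_{\rm R}$ on layer $N$, and
$$\Phi_x(\boldsymbol\beta)=0\qquad\text{whenever }0<x_1<N .$$
We write $d_n=\min(n,N-n)$.

**Theorem 1.2 (Fourier's law).** *Let $\varepsilon\le\varepsilon_0$. There is a continuous function $\kappa$ on $[\varepsilon^{-2},\infty)$, independent of $N$ and with $c\le T^2\kappa(T)\le C$, such that the following holds for all $T_{\rm L},T_{\rm R}>\varepsilon^{-2}$ and $N\ge\tilde C$.*

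1. *There is exactly one self-consistent profile with all $T_x\ge\varepsilon^{-2}$. It takes a constant value $T_n$ on layer $n$.*

2. *Let $J$ be the heat current per unit area, that is, the value of $\Phi_x$ on layer $0$. Let $T(\cdot)$ solve $(\kappa(T)T')'=0$ with $T(0)=T_{\rm L}$, $T(1)=T_{\rm R}$. Then*
$$\Big|NJ-\int_{T_{\rm R}}^{T_{\rm L}}\kappa(T)\,dT\Big|+\max_n|T_n-T(n/N)|\le\tilde C/N .$$

3. *For $0\le n<N$,*
$$|J+\kappa(T_n)(T_{n+1}-T_n)|\le\tilde CN^{-1}(N^{-1}+e^{-cd_n}).$$

4. *If $O$ is a lattice observable supported within distance $r$ of $x$, then*
$$|\Omega_{\boldsymbol\beta}(O)-\Omega^{\rm eq}_{T_x}(O)|\le\tilde C(r)\|O\|/N .$$

The function $\kappa$ may depend on $\varepsilon$ and $M$. To identify it, let $\mathcal J=-\sum_xx_1\delta_xH$ be the total heat current, that is, the time derivative of $\sum_xx_1E_x$. For a $\beta$-KMS state $\Omega$, the truncated Duhamel function is
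$$\langle O;O'\rangle=\int_0^1\Omega(O\,\alpha_{\mathrm i\beta s}(O'))\,ds-\Omega(O)\Omega(O').$$

**Theorem 1.3 (Green–Kubo formula).** *For $\varepsilon\le\varepsilon_0$ and $T\ge\varepsilon^{-2}$, with the Duhamel function of $\Omega_T^{\rm eq}$,*
$$\kappa(T)=\lim_{N\to\infty}\frac1{T^2|\Lambda|}\int_0^\infty\langle\mathcal J;\alpha_t(\mathcal J)\rangle\,dt .$$

### 1.4 Discussion

For the classical harmonic crystal with self-consistent reservoirs, Fourier's law and local equilibrium were proved by Bonetto, Lebowitz and Lukkarinen [2]. With Olla, they treated classical anharmonic crystals [3]. There they obtained existence of a profile, local uniqueness for temperature differences that are small depending on $N$, and bounds on the linear response conductivity. Fourier's law itself was left open.

In quantum transport, self-consistent reservoirs are known as Büttiker probes [6]. Fourier's law has been studied with them for harmonic chains [11] and for non-interacting electrons [15, 19]. Jacquet and Pillet [16] proved existence and uniqueness of the probe temperatures far from equilibrium, again without interaction. Davies [8] derived heat conduction in a related model after a weak coupling limit. To our knowledge, Theorem 1.2 is the first proof of Fourier's law with self-consistent reservoirs for a quantum Hamiltonian that is not quadratic.

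The main obstacle is to control the steady state uniformly in the volume. The scattering approach [7, 12] needs an interaction that is small compared with the damping. The spectral approach [18] needs a coupling that is small compared with the level spacing of the sample. Theorem 1.1 needs neither.

Several ingredients come from earlier work. The scaling in (1.1) is the singular coupling scaling [14], used here at fixed $\varepsilon$. Expansions around wide-band reservoirs at infinite temperature are used for quantum dots in [20]. Our exponential one-particle weight is the complex translation of [18]. Viewing an exact reservoir dynamics as a perturbation of a dissipative one, with polynomial weights on the excitations, is the scheme of the polymer expansions [9, 10] for a single small system. The sum over scales in Section 2.3 is a smoothed form of the covering entropy of Fröhlich and Spencer [13]. The auxiliary KMS state in Section 3.4 is that of [17].

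The result has two limitations. The reservoirs stay in the bulk, so we say nothing about a lattice that is coupled only at its ends. Also, our temperature threshold $\varepsilon_0^{-2}$ diverges as $\gamma\to0$.

### 1.5 Strategy of the proof and outline of the paper

In Section 2 we expand observables in Wick monomials. The Heisenberg dynamics becomes a semigroup on a Fock space, and its generator has three parts. The first damps every particle. The second, $L$, comes from $H$ and is large but skew-adjoint. The third, $\varepsilon W$, is small and contains the temperatures.

The norm of $W$ grows with the volume, because $W$ can delete an isolated group of particles anywhere in the sample. We therefore weight the set of occupied sites. Adding a distant site must cost a large power of its distance, which makes the deletions summable. Adding a nearby site must change the weight by a factor close to $1$, which keeps $L$ almost skew-adjoint. Lemma 2.2 gives a weight with both properties, and the generator is then dissipative uniformly in $\Lambda$.

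Next we show that the fluxes are close to a linear function of the profile, whose quadratic form is a sum of squares. Section 3 uses this to solve the self-consistency equations. The one-particle estimates are in the Appendix.

### 1.6 Notation

We extend $\Psi_\mu$ linearly, and $\langle\cdot,\cdot\rangle$ and $\Gamma_\beta$ bilinearly, to complex vectors. Thus $\langle g,g'\rangle=\int gg'$. Sesquilinear scalar products are written $(\cdot,\cdot)$. The normalised trace on lattice observables is $\tau$, and $\mathbf 1$ is the constant vector with entries $1$. We write $\beta_x=\varepsilon^2b_x$, with $|b_x|\le3$. The symbols $O(\cdot)$ and $\tilde O(\cdot)$ hide constants $C$ and $\tilde C$ respectively. The number $\varepsilon_0$ will be decreased finitely many times.

## 2 Representation by Wick symbols

In this section $\Lambda$ may be any finite subset of $\mathbb L$, and any of the $h_X$ may be replaced by zero. The only exception is the lower bound (2.15). We also allow *speeds* $v_x\in[\frac12,2]$, meaning that $\delta_x$ is replaced by $v_x\delta_x$ in the generator. The speeds equal $1$ unless we say otherwise.

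### 2.1 The one-particle space

Let $f_-(s)=\int_{-\infty}^sf$ and $f_+(s)=\int_s^\infty f$. Let $\mathfrak g$ be the complex space $L^2(\mathbb R,\vartheta e^{-s}ds)$, with $\vartheta>0$ fixed so that $\|f\|_{\mathfrak g}^2\le\gamma/8$. Then $f_-\in\mathfrak g$, and $\langle f_+,\cdot\rangle$ is bounded on $\mathfrak g$.

For $g\in\mathfrak g$ put $\hat g=(\varepsilon\langle f_+,g\rangle,g)$. Every element of $\mathfrak k=\mathbb C\oplus\mathfrak g$ has a unique representation $\xi=\zeta\mathsf e+\hat g$. We give $\mathfrak k$ the norm
$$\|\xi\|^2=|\zeta|^2+\|g\|^2_{\mathfrak g}.$$
The space $\mathfrak d=\mathbb C\oplus C_c^\infty(\mathbb R)$ is dense in $\mathfrak k$ and in the complexification of $\mathfrak h$.

**Proposition 2.1.** *Let $\varepsilon\le\varepsilon_0$ and $\beta=\varepsilon^2b$ with $|b|\le3$.*

1. *The operator $k$ generates a group on $\mathfrak k$. It leaves $\mathfrak d$ invariant and agrees there with the group on $\mathfrak h$. On the domain of $k$,*
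$$k\mathsf e=-\gamma\mathsf e+\varepsilon^{-1}\hat f,\qquad k\hat g=\varepsilon\langle f_+,g\rangle k\mathsf e-\varepsilon^{-2}\widehat{g'},\tag{2.1}$$
$$\operatorname{Re}(\xi,k\xi)\le-\tfrac\gamma2|\zeta|^2-\tfrac14\varepsilon^{-2}\|g\|_{\mathfrak g}^2 .\tag{2.2}$$

2. *For $\xi'\in\mathfrak d$, the functionals $\Gamma_\beta(\xi',\cdot)$ and $\Gamma_\beta(\cdot,\xi')$ are bounded on $\mathfrak k$ and norm continuous in $b$. There is $p_b\in\mathfrak g^*$ such that*
$$\Gamma_\beta(\mathsf e,\xi)=\zeta+\varepsilon\langle f_+,g\rangle+\mathrm i\varepsilon p_b(g),\qquad\Gamma_\beta(\xi,\mathsf e)=\zeta+\varepsilon\langle f_+,g\rangle-\mathrm i\varepsilon p_b(g).\tag{2.3}$$

3. *The map $b\mapsto p_b$ has $C^2$-norm at most a constant $C_0$. The function $b\mapsto p_b(f_-)-\gamma b/2$ has $C^2$-norm $O(\varepsilon)$.*

The proof is in the Appendix.

### 2.2 Symbols and their generator

Let $\mathcal F$ be the fermionic Fock space over $\bigoplus_\mu\mathfrak k$, with vacuum $1$. Let $\mathcal F_0$ be the algebraic exterior algebra over $\bigoplus_\mu\mathfrak d$. We write $\xi_\mu$ for the copy of $\xi$ in summand $\mu$, and $\iota_\mu(l)$ for contraction with a linear functional $l$ on that summand. The operator $\iota_\mu(l)$ has norm $\|l\|$.

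Wick ordering with respect to $\Omega^0_{\boldsymbol\beta}$ is a linear bijection $F\mapsto{:}F{:}$ from $\mathcal F_0$ onto the polynomials in the $\Psi_\mu(\xi)$, $\xi\in\mathfrak d$. It satisfies $\Omega^0_{\boldsymbol\beta}({:}F{:})=(1,F)$ and, with $\Gamma=\Gamma_{\beta_{x(\mu)}}$,
$$\begin{aligned}\Psi_\mu(\xi)\,{:}F{:}&={:}\big(\xi_\mu\wedge+\iota_\mu(\Gamma(\xi,\cdot))\big)F{:}\,,\\ {:}F{:}\,\Psi_\mu(\xi)&={:}\big(\xi_\mu\wedge-\iota_\mu(\Gamma(\cdot,\xi))\big)(-1)^{\deg}F{:}\,.\end{aligned}\tag{2.4}$$
By Proposition 2.1, left and right multiplication by any polynomial are represented by bounded operators on $\mathcal F$.

We call $\mathsf e_\mu$ a *lattice particle* and $\hat g_\mu$ a *reservoir particle*. Let $a_\mu$ annihilate $\mathsf e_\mu$, and set
$$\mathsf N_x=\sum_{x(\mu)=x}a_\mu^*a_\mu,\qquad\mathsf N=\sum_x\mathsf N_x,\qquad\mathsf D=\mathsf N+\varepsilon^{-2}\mathsf N^{\rm r},$$
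where $\mathsf N^{\rm r}$ counts reservoir particles. Symbols without reservoir particles are identified with lattice observables. For these, $(Y,Y')=\tau(Y^*Y')$.

We decompose $\mathcal F=\bigoplus_{S\subset\Lambda}\mathcal F_S$ according to the set $S$ of sites that carry a particle of either kind. Let $\mathsf S$ be multiplication by $|S|$, so that $\mathsf S\le\mathsf D$. Let $\Pi_X$ project onto $S\cap X\ne\emptyset$, and let $\Pi^{\rm r}_X$ project onto the presence of a reservoir particle in $X$.

Write $p_x=p_{b_x}$. By (2.3) and (2.4), left and right multiplication by $c_\mu$, with $x(\mu)=x$, are represented by
$$a_\mu^*+a_\mu+\varepsilon\iota_\mu(f_++\mathrm ip_x),\qquad\big(a_\mu^*-a_\mu-\varepsilon\iota_\mu(f_+-\mathrm ip_x)\big)(-1)^{\deg}.\tag{2.5}$$
The contractions $\iota_\mu$ here act on reservoir particles only. Hence $\mathrm i[h_X,\cdot]$ is represented by
$$V_X=L_X+\varepsilon W_X,$$
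where $L_X$ collects the terms without any $\iota_\mu$. Both $L_X$ and $W_X$ have norm at most $C$, and neither changes $S\setminus X$.

Without the $\iota_\mu$, the operators (2.5) are self-adjoint, so $L_X$ is skew-adjoint. It acts on lattice observables as $\mathrm i[h_X,\cdot]$. Since $h_X$ is even, $L_X$ vanishes when $X$ is empty of particles. In every term of $W_X$, a factor $\iota_\mu$ can be moved to the right. Therefore
$$L_X=\Pi_XL_X\Pi_X,\qquad W_X=W_X\Pi_X^{\rm r}.\tag{2.6}$$

Let $\mathsf k_x$ be the second quantisation of $k$ on the modes at $x$. Since $\Gamma_\beta$ is invariant under $e^{tk}$, the semigroup $e^{t\mathsf k_x}$ represents $\alpha^x_t$. With $V,L,W$ denoting the sums over $X$, the full generator is represented by
$$K=\sum_xv_x\mathsf k_x+V=\sum_xv_x\mathsf k_x+L+\varepsilon W .$$
It is a bounded perturbation of the generator of a contraction semigroup. The space $\mathcal F_0$ is a core, and $K1=0$.

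The temperatures enter $K$ only through the $p_x$, and polynomially. From now on $p=(p_x)$ is any point of the complex ball
$$\mathcal P=\{p\in(\mathfrak g^*)^\Lambda:\ \|p_x\|<C_0+1\text{ for all }x\}.$$
All bounds are uniform on $\mathcal P$.

### 2.3 Weights

Fix a root $o\in\mathbb L$ and an integer $\ell\ge R$. For finite $S\subset\mathbb L$, let $S^r$ be the union of the closed balls of radius $r$ with centres in $S\cup\{o\}$. Let $|\mathcal B_r|$ be the volume of one such ball. With $r_j=2^j\ell$, define
$$\theta(S)=\sum_{j\ge0}\Big(\frac{|S^{r_j}|}{|\mathcal B_{r_j}|}-1\Big),$$
$$w(S)=2^{d\theta(S)},\qquad\bar w(S)=w(S)\exp\Big(\frac{|S|+\max_{x\in S\cup\{o\}}|x-o|}{\ell}\Big).$$
Note that $w(\emptyset)=\bar w(\emptyset)=1$. In the next two lemmas the constants do not depend on $\ell$.

**Lemma 2.2.** *If $x$ is at distance $r$ from $S\cup\{o\}$, then*
$$\max\{1,(r/2\ell)^d\}\le\frac{w(S\cup\{x\})}{w(S)}\le e^{C(r+1)/\ell}.$$
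*The same holds for $\bar w$.*

*Proof.* Adding $x$ increases the $j$-th term of $\theta$ by the fraction of the ball of radius $r_j$ around $x$ that lies outside $S^{r_j}$. This fraction is at most $dr/r_j$, and these bounds sum to $2dr/\ell$. It equals $1$ if $2r_j<r$, which holds for at least $\log_2(r/2\ell)$ values of $j$. The extra factor in $\bar w$ changes by a ratio between $1$ and $e^{(1+r)/\ell}$. ∎

We let $w$ act on $\mathcal F_S$ as multiplication by $w(S)$, and put $(G,F)_w=(wG,wF)$. We do the same for $\bar w$. For fixed $\Lambda$, the resulting norms are equivalent to that of $\mathcal F$.

**Lemma 2.3.** *The following bounds hold for $w$, and likewise for $\bar w$:*
$$|\operatorname{Re}(F,LF)_w|\le C\ell^{-1}\|\mathsf S^{1/2}F\|_w^2,\tag{2.7}$$
$$\begin{aligned}|(G,LF)_w|&\le C\ell^{d/2}\|(\mathsf S+1)^{1/2}G\|_w\|\mathsf S^{1/2}F\|_w,\\|(G,WF)_w|&\le C\ell^{d/2}\|(\mathsf S+1)^{1/2}G\|_w\|(\mathsf N^{\rm r})^{1/2}F\|_w .\end{aligned}\tag{2.8}$$
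*Moreover $\|V_XF\|_w\le C\|\Pi_XF\|_w$.*

*Proof.* Split $L_X$ and $W_X$ into blocks labelled by $U,U'\subset X$. The block $(U,U')$ maps $\mathcal F_{S_0\cup U}$ to $\mathcal F_{S_0\cup U'}$ for every $S_0$ disjoint from $X$. There are at most $C$ blocks, and $U\neq\emptyset$ by (2.6). Conjugation with $w$ multiplies a block by $w(S_0\cup U')/w(S_0\cup U)$.

If $U'\ne\emptyset$, this ratio is $1+O(1/\ell)$. To see this, compare numerator and denominator with $w(S_0\cup X)$ using Lemma 2.2. Only such blocks occur in $L_X$. Since $L_X$ is skew-adjoint,
$$|\operatorname{Re}(F,L_XF)_w|\le C\ell^{-1}\|\Pi_XF\|_w^2 .$$
Summing over the sets $X$ of diameter at most $R$, with $\sum_X\Pi_X\le C\mathsf S$, gives (2.7).

If $U'=\emptyset$, Lemma 2.2 bounds the ratio by $\chi_X(S_0)$, where
$$\chi_X(S)=\min\big\{1,\big(2\ell/\operatorname{dist}(X,S\cup\{o\})\big)^d\big\}.$$
So in all cases the ratio is at most $C\chi_X(S_0\cup U')$. This gives
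$$|(G,W_XF)_w|\le C\|\chi_XG\|_w\|\Pi_X^{\rm r}F\|_w ,$$
and the same bound for $L_X$ with $\Pi_X$ in place of $\Pi_X^{\rm r}$. The last claim of the lemma follows. For (2.8), apply the Cauchy–Schwarz inequality to the sum over $X$, using
$$\sum_X\chi_X(S)^2\le C\ell^d(|S|+1),\qquad\sum_X\Pi^{\rm r}_X\le C\mathsf N^{\rm r}.\qquad∎$$

### 2.4 The stationary functional

Let $P$ project onto the complement of the vacuum. On its range $\mathsf S+1\le2\mathsf D$, and always $\mathsf N^{\rm r}\le\varepsilon^2\mathsf D$. The $\mathsf k_x$ preserve every $\mathcal F_S$. So for $F=PF$ in the domain of $K$, (2.2) and Lemma 2.3 give
$$\operatorname{Re}(F,KF)_w\le-\big(\min\{\tfrac\gamma4,\tfrac18\}-C\ell^{-1}-C\ell^{d/2}\varepsilon^2\big)\|\mathsf D^{1/2}F\|_w^2 .$$
We now fix $\ell$ large and then $\varepsilon_0$ small, so that each of the last two terms is at most a quarter of the first. Constants may depend on $\ell$ from here on. For both weights, all roots and all speeds,
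$$\operatorname{Re}(F,KF)_w\le-c\|\mathsf D^{1/2}F\|^2_w .\tag{2.9}$$

**Proposition 2.4.** *For any speeds, there is a unique bounded functional $\omega$ on $\mathcal F$ with $\omega(1)=1$ and $\omega\circ K=0$. It is holomorphic in $p\in\mathcal P$, and $e^{tK}F\to\omega(F)1$ as $t\to\infty$. Moreover*
$$|\omega(PF)|\le C\varepsilon^2\|\mathsf D^{-1/2}PF\|_w .\tag{2.10}$$
*Suppose that a second choice of interaction terms and of $p$ gives the same $V_X$ whenever $\operatorname{dist}(X,o)<r$. Then its functional $\tilde\omega$ satisfies*
$$|\tilde\omega(F)-\omega(F)|\le Ce^{-cr}\|F\|_{\bar w}.\tag{2.11}$$

*Proof.* Let $K^\perp$ be the restriction of $PK$ to the range of $P$. Since $K1=0$, we have $Pe^{tK}=e^{tK^\perp}P$. By (2.9) this operator has norm at most $e^{-ct}$ for both weights. By (2.9) again, $F^\sharp=(-K^\perp)^{-1}PF$ obeys
$$\|\mathsf D^{1/2}F^\sharp\|_w\le C\|\mathsf D^{-1/2}PF\|_w ,\tag{2.12}$$
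and the same holds for $\bar w$.

The vacuum component of $e^{tK}F$ has time derivative $\varepsilon(1,We^{tK^\perp}PF)$. Hence $e^{tK}F\to\omega(F)1$, where
$$\omega(F)=(1,F)+\varepsilon(1,WF^\sharp).$$
This functional is holomorphic in $p$ and annihilates the range of $K$. Also
$$KF^\sharp=\omega(F)1-F,\tag{2.13}$$
which proves uniqueness. The bound (2.10) follows from (2.8) with $G=1$, from $\mathsf N^{\rm r}\le\varepsilon^2\mathsf D$ and from (2.12).

Applying $\tilde\omega$ to (2.13) gives
$$\tilde\omega(F)-\omega(F)=\sum_X\tilde\omega\big((\tilde V_X-V_X)F^\sharp\big).$$
Each term is at most $C\|\Pi_XF^\sharp\|_w\le Ce^{-\operatorname{dist}(X,o)/\ell}\|F^\sharp\|_{\bar w}$. Summing over $\operatorname{dist}(X,o)\ge r$ gives (2.11). ∎

### 2.5 Expansion of the fluxes

The speeds are now $1$. The symbol of $\delta_xH$ is $\mathsf k_xH$, so we study
$$\varphi_x(p)=\varepsilon^{-2}\omega(\mathsf k_xH).$$
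Take the root $o=x$. By (2.7) and the choice of $\ell$, the operator $\gamma\mathsf N-L$ has real part at least $\gamma/2$ on traceless lattice observables, in the scalar product $(\cdot,\cdot)_{\bar w}$. We can therefore define
$$Y_x=\gamma(\gamma\mathsf N-L)^{-1}\mathsf N_xH,\qquad Q_{xy}=\gamma(\mathsf N_yH,\ \delta_{xy}H-Y_x).\tag{2.14}$$
The observable $Y_x$ is even and self-adjoint, and $\|Y_x\|_{\bar w}\le C$. Hence $Q$ is real and $|Q_{xy}|\le Ce^{-c|x-y|}$.

**Lemma 2.5.** *The rows and columns of $Q$ sum to zero. For the slab with its full interaction, and for real $u$,*
$$\sum_{x,y}u_xQ_{xy}u_y\ge c\,\mathcal E(u),\qquad\mathcal E(u):=\sum_{j=1}^d\ \sum_{x,\,x+\mathbf e_j\in\Lambda}(u_{x+\mathbf e_j}-u_x)^2 .\tag{2.15}$$

*Proof.* Since $LH=0$, we have $\sum_xY_x=H$, so $\sum_xQ_{xy}=0$. Since $L$ is skew-adjoint,
$$\gamma(\mathsf NH,Y_x)=(H,(\gamma\mathsf N-L)Y_x)=\gamma(H,\mathsf N_xH),$$
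so $\sum_yQ_{xy}=0$.

Put $Y=\sum_xu_xY_x$. Then $\gamma\sum_yu_y(\mathsf N_yH,Y)=((\gamma\mathsf N-L)Y,Y)$. This number is real, so it equals $\gamma(Y,\mathsf NY)$. Consequently
$$\sum_{x,y}u_xQ_{xy}u_y=\gamma\sum_y\|\mathsf N_y^{1/2}(u_yH-Y)\|^2 .$$
Keep only the components in the spaces $\mathcal F_X$ with $X=\{x,y\}$ and $y=x+\mathbf e_j$. Writing $Y^X$ for the component of $Y$, each such $X$ contributes at least
$$\gamma\|u_xh_X-Y^X\|^2+\gamma\|u_yh_X-Y^X\|^2\ge\tfrac\gamma2(u_x-u_y)^2\tau(h_X^2).$$
Assumption 1 now gives (2.15). ∎

**Lemma 2.6.** *Let $\tilde b_y=2p_y(f_-)/\gamma$. Uniformly on $\mathcal P$,*
$$\varphi_x(p)=-\sum_yQ_{xy}\tilde b_y+O(\varepsilon).$$

*Proof.* Let $Y$ be an even lattice observable and $\Lambda'\subset\Lambda$. For $\xi\in\mathfrak k$ put
$$Z[\xi]=\sum_{x(\mu)\in\Lambda'}\xi_\mu\wedge a_\mu Y,\qquad Z=Z[\hat f_-].$$
By (2.1) and $f_-'=f$,
$$KZ=-\varepsilon^{-2}Z[\hat f]+\langle f_+,f_-\rangle\big(Z[\hat f]-\varepsilon\gamma Z[\mathsf e]\big)-\gamma\mathsf NZ+\varepsilon^{-1}\sum_\mu\hat f_\mu\wedge a_\mu Z+LZ+\varepsilon WZ .$$

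We apply $\omega$ and estimate the terms with (2.10). The symbols $Z[\mathsf e]$, $Z[\hat f]$, $\mathsf NZ$ and $\sum_\mu\hat f_\mu\wedge a_\mu Z$ are orthogonal to $1$. Each arises from $Y$ through at most two second quantised bounded on-site operators. Their $w$-norms are therefore at most $C\|\mathsf S^2Y\|_w\le C\|Y\|_{\bar w}$. So $\omega$ of the first is $O(\varepsilon^2)\|Y\|_{\bar w}$. The other three contain a reservoir particle, so $\omega$ of each is $O(\varepsilon^3)\|Y\|_{\bar w}$. By (2.8), $\omega(LZ)$ and $\omega(PWZ)$ are $O(\varepsilon^2)\|Y\|_{\bar w}$. Since $\omega(KZ)=0$, we obtain
$$\varepsilon^{-1}\omega(Z[\hat f])=\varepsilon^2(1,WZ)+O(\varepsilon^3)\|Y\|_{\bar w}.$$

To compute $(1,WZ)$, consider $\hat g_\mu\wedge Y'$ with $Y'$ an odd lattice observable. Its reservoir particle can be removed only by the part $c_\mu H_\mu$ of $H$ that contains $c_\mu$. Here $H_\mu=a_\mu H$ is odd and $H_\mu^*=-H_\mu$. By (2.5), left and right multiplication by $H$ give the vacuum components
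$$-\varepsilon\big(\langle f_+,g\rangle\pm\mathrm ip_{x(\mu)}(g)\big)\tau(H_\mu Y'),$$
with the upper sign for left multiplication. Thus $(1,W(\hat g_\mu\wedge Y'))=-2p_{x(\mu)}(g)(a_\mu H,Y')$. Together with the first formula in (2.1), this yields
$$\sum_{y\in\Lambda'}\omega(\mathsf k_yY)=-\gamma\sum_{y\in\Lambda'}\big(\omega(\mathsf N_yY)+\varepsilon^2\tilde b_y(\mathsf N_yH,Y)\big)+O(\varepsilon^3)\|Y\|_{\bar w}.\tag{2.16}$$

First take $\Lambda'=\Lambda$ and $Y=Y_x$. Since $WY_x=0$ and $\omega(KY_x)=0$, we find
$$\omega(\mathsf N_xH)=-\varepsilon^2\sum_y\tilde b_y(\mathsf N_yH,Y_x)+O(\varepsilon^3).$$
Then take $\Lambda'=\{x\}$ and $Y=\sum_{X\ni x}h_X$ in (2.16), and insert this formula. The result is the claim. ∎

For a real profile we write $\varphi_x(b)$ for the value at $p_y=p_{b_y}$, and $\partial_y=\partial/\partial b_y$.

**Proposition 2.7.** *We have $\varphi_x(b)=-(Qb)_x+\mathcal R_x(b)$, with*
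$$|\partial_y\mathcal R_x|\le C\varepsilon^{1/2}e^{-c|x-y|},\qquad|\partial_y\partial_z\mathcal R_x|\le C\varepsilon^{1/2}e^{-c|x-y|-c|x-z|}.$$

*Proof.* The function $\varphi_x(p)+\sum_yQ_{xy}\tilde b_y$ is holomorphic on $\mathcal P$, and it is $O(\varepsilon)$ by Lemma 2.6. Since $\|\mathsf k_xH\|_{\bar w}\le C/\varepsilon$, (2.11) shows that varying only $p_y$ changes it by at most $C\varepsilon^{-3}e^{-c|x-y|}$. Its oscillation in $p_y$ is therefore at most
$$C\varepsilon^{7/8}\big(\varepsilon^{-3}e^{-c|x-y|}\big)^{1/8}=C\varepsilon^{1/2}e^{-c|x-y|/8}.$$
By Cauchy's estimates, the first and second derivatives that involve $p_y$ obey the same bound at all points with $\max_z\|p_z\|\le C_0$. For a mixed derivative, take the geometric mean of the bounds for $y$ and for $z$. Finally compose with $b\mapsto p_b$ and use item 3 of Proposition 2.1. ∎

## 3 Proofs of the main theorems

### 3.1 The steady state

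We use the following facts from Araki's perturbation theory [5, Section 5.4.1]. Let $\Omega^0$ be a $\beta$-KMS state, $\beta\neq0$, for a dynamics with generator $\delta^0$. For $U=U^*\in\mathfrak A$ there is a canonical $\beta$-KMS state $\Omega^U$ for $\delta^0+\mathrm i[U,\cdot]$, and it is $\Omega^0$-normal. The map $U\mapsto\Omega^U(O)$ is differentiable. Its derivative in the direction $U'$ is $-\beta\langle U';O\rangle$, with the Duhamel function of $\Omega^U$, which is symmetric.

*Proof of Theorem 1.1.* We allow arbitrary speeds. Let $O$ be a polynomial with $\Omega^0_{\boldsymbol\beta}(O^*O)=1$. By (2.4), the map $F\mapsto\Omega^0_{\boldsymbol\beta}(O^*\,{:}F{:}\,O)$ extends to a bounded functional $\eta_O$ on $\mathcal F$.

Expand $\alpha_t$ and $e^{tK}$ in Dyson series in $H$ and $V$ respectively. Both series converge in norm, and their integrands correspond under Wick ordering. Hence, for $F\in\mathcal F_0$,
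$$\Omega^0_{\boldsymbol\beta}(O^*\alpha_t({:}F{:})O)=\eta_O(e^{tK}F)\longrightarrow\omega(F).$$
Polynomials are norm dense in $\mathfrak A$. Convex combinations of these vector states are norm dense in the normal states. So the convergence extends to all observables and all normal states, and
$$\Omega_{\boldsymbol\beta}({:}F{:})=\omega(F).$$
The bound (1.3) follows from (2.11) with $o=x$ and Cauchy's estimate.

Suppose now that $\beta_x=\beta v_x$ with $\beta\ne0$. Then $\Omega^0_{\boldsymbol\beta}$ is $\beta$-KMS for $\sum_xv_x\delta_x$. The state $\Omega^H$ is normal and stationary, so it is the limit state. With $v_x=1$ this proves the statement on constant profiles. ∎

**Lemma 3.1.** *Let $\beta_x=\beta v_x$ with $\beta\ne0$, and let $\Omega^H$ be as above. For every $O\in\mathfrak A$,*
$$\frac d{dr}\Omega^H(\alpha^x_r(O))\Big|_{r=0}=\beta\langle\delta_xH;O\rangle,\qquad\text{and}\qquad\Omega^H(\delta_xH)=0 .$$

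*Proof.* The group $\alpha^x$ commutes with the unperturbed dynamics and preserves $\Omega^0_{\boldsymbol\beta}$. Hence $\Omega^U\circ\alpha_r^x=\Omega^{\alpha^x_{-r}(U)}$, and differentiation gives the first identity.

Apply that identity with $\lambda H$ in place of $H$, and with $O=H$. For $g(\lambda)=\Omega^{\lambda H}(\delta_xH)$ it reads
$$g(\lambda)=\beta\lambda\langle\delta_xH;H\rangle=-\lambda g'(\lambda).$$
So $\lambda g(\lambda)$ is constant. It vanishes at $\lambda=0$, and therefore $g(1)=0$. ∎

We return to unit speeds, so that $\Phi_x=\varepsilon^2\varphi_x$. The observable $\sum_x\delta_xH$ is the time derivative of $H$. Stationarity and Lemma 3.1 therefore give
$$\sum_x\varphi_x(b)=0,\qquad\varphi_x(s\mathbf 1)=0\quad(|s|\le3),\tag{3.1}$$
where $s=0$ is covered by continuity. By Lemma 2.5, the remainder $\mathcal R$ satisfies the same identities.

### 3.2 General tools for layered profiles

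Let $b=(b_0,\dots,b_N)$ be constant on layers. By transverse translation invariance, $\varphi_x(b)$ has a common value $\varphi_n(b)$ on layer $n$. In this subsection $\partial_q$ is the derivative in the value $b_q$ on layer $q$, and $(\nabla b)_m=b_{m+1}-b_m$. For $0\le n<N$, define the current
$$j_n(b)=\sum_{n'\le n}\varphi_{n'}(b)=-\sum_{n'>n}\varphi_{n'}(b).\tag{3.2}$$
Since $j_n(b_n\mathbf 1)=0$, we can write
$$j(b)=A(b)\nabla b,\qquad A_{nm}(b)=\sum_q\epsilon_{nmq}\int_0^1\partial_qj_n\big(b_n\mathbf 1+t(b-b_n\mathbf 1)\big)\,dt .\tag{3.3}$$
Here $\epsilon_{nmq}=1$ if $n\le m<q$, $\epsilon_{nmq}=-1$ if $q\le m<n$, and it is zero otherwise.

Let $A^0$ be the matrix obtained in the same way from the linear function $-Qb$. To estimate $\partial_qj_n$, use the first expression in (3.2) when $q>n$, and the second when $q\le n$. The decay of $Q$ and Proposition 2.7 then give
$$\begin{gathered}|A^0_{nm}|\le Ce^{-c|n-m|},\qquad|A_{nm}(b)-A^0_{nm}|\le C\varepsilon^{1/2}e^{-c|n-m|},\\|\partial_qA_{nm}(b)|\le C\varepsilon^{1/2}e^{-c|n-m|-c|n-q|}.\end{gathered}\tag{3.4}$$

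For layered $u$, summation by parts gives $\nabla u\cdot A^0\nabla u=M^{1-d}\,u\cdot Qu$. By (2.15) and (3.4), for small $\varepsilon_0$,
$$\xi\cdot A(b)\xi\ge c|\xi|^2,\qquad\xi\in\mathbb R^N.\tag{3.5}$$
For small $s>0$, conjugating $A(b)$ with the diagonal matrix $e^{s|n-n_0|}$ changes it by $O(s)$ in norm, uniformly in $n_0$. So (3.5) survives the conjugation, and
$$|A(b)^{-1}_{nm}|\le Ce^{-c|n-m|}.\tag{3.6}$$

Define the local resistances $\rho(b)=A(b)^{-1}\mathbf 1$. They satisfy
$$|\rho_n(b)|\le C,\qquad|\rho_n(b)-\rho_n(0)|\le C\varepsilon^{1/2},\qquad\sum_n\rho_n(b)\ge cN .\tag{3.7}$$
The first two bounds follow from (3.4) and (3.6). The third holds because $\sum_n\rho_n=\rho\cdot A\rho\ge c|\rho|^2\ge cN/\|A\|^2$.

**Lemma 3.2.** *There is a Lipschitz function $\sigma:[-3,3]\to[c,C]$, independent of $N$, such that*
$$\sum_mA_{nm}(s\mathbf 1)=\sigma(s)+\tilde O(e^{-cd_n}).$$

*Proof.* By (3.2) and (3.3), the left side equals
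$$\sum_{n'\le n<q}(q-n)\,\partial_q\varphi_{n'}(s\mathbf 1)+\sum_{q\le n<n'}(n-q)\,\partial_q\varphi_{n'}(s\mathbf 1).$$
Compare this expression for two slabs, each with a marked layer at distance at least $r$ from both ends, with $r$ large. Translate the slabs so that the marked layers coincide. Regard both as systems on their union, with $h_X=0$ unless $X$ lies in the original slab. This does not change the fluxes in the original slab, because $K$ leaves its symbols invariant.

The terms with $|n'-q|\ge r/2$ contribute $O(e^{-cr})$ in either system. There are at most $r^2$ other terms, and in them $|n'-n|\le r/2$. For these, (2.11) shows that the two fluxes differ by $\tilde O(e^{-cr})$ on all of $\mathcal P$. By Cauchy's estimate, so do their derivatives $\partial_q$.

Thus the two expressions differ by $\tilde O(e^{-cr})$. This proves convergence to a limit $\sigma(s)$ at the stated rate. Since $\sigma(s)=\lim N^{-1}\mathbf 1\cdot A(s\mathbf 1)\mathbf 1$, the bounds and the Lipschitz property follow from (3.4) and (3.5). ∎

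**Lemma 3.3.** *If $\max_m|(\nabla b)_m|\le C/N$, then*
$$\rho_n(b)=1/\sigma(b_n)+\tilde O(N^{-1}+e^{-cd_n}).$$

*Proof.* In $\sum_mA_{nm}(b)/\sigma(b_m)$, replace $b$ everywhere by $b_n\mathbf 1$. By (3.4) and the Lipschitz property of $\sigma$, the error is $O(1/N)$. By Lemma 3.2 the sum is therefore $1+\tilde O(N^{-1}+e^{-cd_n})$. Now apply $A(b)^{-1}$ and use (3.6). ∎

### 3.3 Fourier's law

We prove Theorem 1.2. Let $b_{\rm L}=\varepsilon^{-2}/T_{\rm L}$ and $b_{\rm R}=\varepsilon^{-2}/T_{\rm R}$. Both lie in $(0,1)$.

**Existence.** On the cube $[-1,2]^{N+1}$ define the continuous map
$$\mathcal T(b)_n=b_{\rm L}+(b_{\rm R}-b_{\rm L})\frac{\sum_{m<n}\rho_m(b)}{\sum_{m<N}\rho_m(b)} .$$
By Lemma 3.3, $\mathcal T(0)$ is within $\tilde O(1/N)$ of the linear interpolation between $b_{\rm L}$ and $b_{\rm R}$. By (3.7), $\mathcal T(b)$ is within $O(\varepsilon^{1/2})$ of $\mathcal T(0)$. So for small $\varepsilon_0$ and $N\ge\tilde C$, the map sends the cube into itself.

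By Brouwer's theorem it has a fixed point $b$. This profile has the prescribed boundary values, and
$$\nabla b=\bar\jmath\,\rho(b),\qquad\bar\jmath=\frac{b_{\rm R}-b_{\rm L}}{\sum_m\rho_m(b)} .$$
By (3.7), $|\bar\jmath|$ and all $|(\nabla b)_m|$ are at most $C/N$. By (3.3), $j_n(b)=\bar\jmath$ for every $n$. Hence $\varphi_n(b)=0$ for $0<n<N$, and $J=\varepsilon^2\bar\jmath$.

**The profile.** Lemma 3.3 gives
$$\sigma(b_n)(b_{n+1}-b_n)=\bar\jmath+\tilde O(N^{-2}+N^{-1}e^{-cd_n}).\tag{3.8}$$
Summing over $n$, we obtain
$$\int_{b_{\rm L}}^{b_n}\sigma(s)\,ds=n\bar\jmath+\tilde O(1/N).\tag{3.9}$$
Define
$$\kappa(T)=T^{-2}\sigma(\varepsilon^{-2}/T).$$
Since $\sigma\ge c$, (3.9) for general $n$ and for $n=N$ shows that every $b_n$ is within $\tilde O(1/N)$ of the interval between $b_{\rm L}$ and $b_{\rm R}$. In particular, for $N\ge\tilde C$ the $b_n$ stay in a compact subinterval of $(0,1)$.

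After the substitution $b=\varepsilon^{-2}/T$, (3.9) is item 2 and (3.8) is item 3. For item 4, integrate (1.3) along the segment from $\boldsymbol\beta$ to $\beta_x\mathbf 1$, using $|b_y-b_x|\le C|x-y|/N$.

**Uniqueness.** Let $b+u\in[0,1]^\Lambda$ be any self-consistent profile, not necessarily layered. Then $|u_x|\le1$, and $u$ vanishes on layers $0$ and $N$. Hence $\sum_xu_x(\varphi_x(b+u)-\varphi_x(b))=0$, and (2.15) gives
$$c\,\mathcal E(u)\le\sum_xu_x\big(\mathcal R_x(b+u)-\mathcal R_x(b)\big).$$
Let $I_x(s)$ be the indicator of $u_x>s$, so that $u_x+1=\int_{-1}^1I_x(s)\,ds$. Since $\sum_x\mathcal R_x=0$, the right side equals
$$\int_{-1}^1\sum_xI_x(s)\Big(\big[\mathcal R_x(b+u)-\mathcal R_x(b+s\mathbf 1)\big]+\big[\mathcal R_x(b+s\mathbf 1)-\mathcal R_x(b)\big]\Big)\,ds .$$

The first bracket is $\sum_yB_{xy}(s)(u_y-s)$, where $B(s)$ is an average of Jacobians of $\mathcal R$. The columns of $B(s)$ sum to zero, so $I_x$ may be replaced by $I_x-I_y$. This difference vanishes unless $s$ lies between $u_x$ and $u_y$. The first bracket therefore contributes at most
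$$C\varepsilon^{1/2}\sum_{x,y}e^{-c|x-y|}(u_x-u_y)^2\le C\varepsilon^{1/2}\mathcal E(u).$$

Since $Q\mathbf 1=0$, the second bracket is $\Delta_{x_1}(s)-\Delta_{x_1-1}(s)$. Here $\Delta_n(s)=j_n(b+s\mathbf 1)-j_n(b)$, and $\Delta_{-1}=\Delta_N=0$. By (3.3) and (3.4), $|\Delta_n(s)|\le C\varepsilon^{1/2}|s|/N$. After summation by parts in $x_1$, this bracket contributes at most
$$C\varepsilon^{1/2}N^{-1}\sum_{x_1<N}|u_{x+\mathbf e_1}-u_x|\big(|u_x|+|u_{x+\mathbf e_1}|\big)\le C\varepsilon^{1/2}\mathcal E(u).$$
The last step uses the Poincaré inequality $\sum_xu_x^2\le N^2\mathcal E(u)$.

For small $\varepsilon_0$ we conclude that $\mathcal E(u)=0$, so $u=0$. This completes the proof of Theorem 1.2. ∎

### 3.4 Green–Kubo formula

We prove Theorem 1.3. Fix $\Lambda$, $\beta=1/T$ and two sites $x,y$. For $|s|\le\frac12$, let $v_y=1+s$ and let $v_z=1$ for $z\neq y$. Consider the profile $\boldsymbol\beta^s=\beta v$.

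Let $K_s$ and $\omega_s$ belong to this profile with unit speeds. Let $K_s'=K_s+s\mathsf k_y$ and $\omega'_s$ belong to the same profile with speeds $v$. Put $F=\mathsf k_xH$. By Section 3.1, $\omega_s'$ represents the KMS state of Lemma 3.1, so $\omega'_s(F)=0$.

For any site $z$, the commutator $[\mathsf k_z,V]$ represents $\mathrm i[\delta_zH,\cdot]$. It is therefore bounded and norm continuous in $s$. By the Dyson series, $e^{tK_s}F$ lies in the domain of every $\mathsf k_z$, and
$$\mathsf k_ze^{tK_s}F=e^{tK_s^\perp}\mathsf k_zF+\int_0^te^{(t-t')K_s^\perp}P[\mathsf k_z,V]e^{t'K_s^\perp}F\,dt' .$$
This vector is continuous in $s$. Its norm is at most a $\Lambda$- and $\varepsilon$-dependent constant times $(1+t)e^{-ct}$.

Since $\omega_s'\circ K_s'=0$, the time derivative of $\omega_s'(e^{tK_s}F)$ is $-s\,\omega_s'(\mathsf k_ye^{tK_s}F)$. Integrating over $t\ge0$ gives
$$\Phi_x(\boldsymbol\beta^s)=\omega_s(F)=-s\int_0^\infty\omega'_s(\mathsf k_ye^{tK_s}F)\,dt .$$

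The functionals $\omega_s'$ are uniformly bounded. Any weak limit point as $s\to0$ is normalised and vanishes on $K_0\mathcal F_0$. Since $\mathcal F_0$ is a core, it equals $\omega_0$. By dominated convergence,
$$\beta\frac{\partial\Phi_x}{\partial\beta_y}(\beta\mathbf 1)=-\int_0^\infty\omega_0(\mathsf k_ye^{tK_0}F)\,dt .$$
As in Section 3.1, the Dyson series shows that $\omega_0(e^{r\mathsf k_y}e^{tK_0}F)=\Omega^{\rm eq}_T(\alpha^y_r\alpha_t(\delta_xH))$ for $r\ge0$. Differentiating at $r=0$ with Lemma 3.1, we get
$$-\frac{\partial\Phi_x}{\partial\beta_y}(\beta\mathbf 1)=\int_0^\infty\langle\delta_yH;\alpha_t(\delta_xH)\rangle\,dt .$$

Multiply by $x_1y_1$ and sum over $x$ and $y$. We have $\partial\Phi_x/\partial\beta_y=\partial_y\varphi_x$, and $-\sum_nn\varphi_n=\sum_nj_n$ for layered profiles. Therefore
$$\int_0^\infty\langle\mathcal J;\alpha_t(\mathcal J)\rangle\,dt=M^{d-1}\sum_{n,m}A_{nm}(\varepsilon^{-2}\beta\,\mathbf 1).$$
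By Lemma 3.2, the right side is $M^{d-1}\big(NT^2\kappa(T)+\tilde O(1)\big)$. This proves Theorem 1.3. ∎

## Appendix A One-particle estimates

We prove Proposition 2.1.

### A.1 Dissipativity

For small $\varepsilon$, the norm of $\mathfrak k$ is uniformly equivalent to $(|z|^2+\|g\|^2_{\mathfrak g})^{1/2}$. In the latter norm, the operator $k_0(z,g)=(0,-g')$ generates a group with $\|e^{tk_0}\|\le e^{|t|/2}$. The operator $k_\varepsilon:=\varepsilon^2k$ differs from $k_0$ by an operator of norm $O(\varepsilon)$. Hence $k$ generates a group, and by Duhamel's formula
$$\|e^{tk_\varepsilon}\|\le Ce^{|t|},\qquad\|e^{tk_\varepsilon}-e^{tk_0}\|\le C\varepsilon e^{|t|}.\tag{A.1}$$

On $\mathfrak d$, the groups on $\mathfrak h$ and on $\mathfrak k$ are given by the same Dyson series. The second component of $e^{tk_\varepsilon}(z,g)$ is a translate of $g$ plus an integral of translates of $f$ over a bounded interval. So $\mathfrak d$ is invariant.

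The formulas (2.1) follow from (1.1), using $\langle f_+,f\rangle=\gamma$ and $\langle f_+,g'\rangle=\langle f,g\rangle$. Integration by parts gives $\operatorname{Re}(g,g')_{\mathfrak g}=\frac12\|g\|^2_{\mathfrak g}$. Therefore, with norms in $\mathfrak g$,
$$\operatorname{Re}(\xi,k\xi)\le-\gamma|\zeta|^2+(\varepsilon^{-1}\|f\|+C\varepsilon)|\zeta|\|g\|+(C-\tfrac12\varepsilon^{-2})\|g\|^2 .$$
Since $\|f\|^2\le\gamma/8$, we have $\varepsilon^{-1}\|f\||\zeta|\|g\|\le\frac\gamma4|\zeta|^2+\frac18\varepsilon^{-2}\|g\|^2$. This gives (2.2) for small $\varepsilon$.

### A.2 The thermal covariance

Let
$$\lambda(s)=\frac2\pi\sum_{n=1,3,5,\dots}\frac{e^{-n\pi|s|}}{n}.$$
This function is even, has a logarithmic singularity at $0$, and is $O(e^{-\pi|s|})$ at infinity. The partial fraction expansion of $\tanh$ gives
$$\int\lambda(s)e^{\mathrm ius}\,ds=\frac{\tanh(u/2)}u,\qquad\text{so}\qquad\int\lambda=\tfrac12 .$$
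By the spectral theorem, (1.2) becomes, for $\xi,\xi'\in\mathfrak d$,
$$\Gamma_\beta(\xi',\xi)=\langle\xi',\xi\rangle+\mathrm i\beta\int\lambda(s)\langle k\xi',e^{bsk_\varepsilon}\xi\rangle\,ds .$$
The integral term is antisymmetric in $\xi$ and $\xi'$. Pairing with an element of $\mathfrak d$ is bounded on $\mathfrak k$. Since $|b|\le3<\pi$, (A.1) gives the boundedness and continuity claimed in item 2.

For $\xi'=\mathsf e$ we have $k\mathsf e=\varepsilon^{-1}(0,f)$. By antisymmetry, the integral term then depends only on the second component of $\xi$. So (2.3) holds with
$$p_b(g)=b\int\lambda(s)\big\langle(0,f),e^{bsk_\varepsilon}(0,g)\big\rangle\,ds .$$

Each derivative in $b$ of the integrand produces a factor $s$ and moves one power of $k_\varepsilon$ onto $(0,f)$. For each $j$, the pairings with $k_\varepsilon^j(0,f)$ and with $k_0^j(0,f)$ differ by $O(\varepsilon)$ as functionals on $\mathfrak k$. By (A.1), $b\mapsto p_b$ is bounded in $C^2$. In that norm it is within $O(\varepsilon)$ of
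$$p^0_b(g)=b\int\lambda(s)\langle f,g(\cdot-bs)\rangle\,ds .$$

Finally, by Fubini's theorem,
$$\langle f,f_-(\cdot-t)\rangle+\langle f,f_-(\cdot+t)\rangle=\Big(\int f\Big)^2=2\gamma .$$
Since $\lambda$ is even with integral $\frac12$, we get $p_b^0(f_-)=\gamma b/2$. This proves item 3. ∎
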